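\documentclass{amsart}
\usepackage{amssymb}

\title{A short proof that relative ends of hyperbolic groups are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\Ho}{\mathrm{H}}

\begin{document}

\begin{abstract}
Let $G$ be a one-ended hyperbolic group and $H$ a quasi-convex subgroup. By a
theorem of Vonseel, the number of ends of the Schreier graph of $(G,H)$ can be
computed. We give a short proof, based on one inequality for the distance to $H$
in the Cayley graph and on a Mayer--Vietoris argument.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of H.~Freudenthal, H.~Hopf and J.~Stallings, the number of ends has
been a basic invariant of a finitely generated group $G$. Its relative version was
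developed by C.~Houghton \cite{Hou} and P.~Scott \cite{Sco}: for a subgroup $H$,
the \emph{number of relative ends} $e(G,H)$ counts the ends of the Schreier graph
of $H$.

V.~Gerasimov showed how to compute the number of ends of a hyperbolic group from a
presentation \cite{Ger}; see also \cite{DG}. A.~Vonseel \cite{Von} used the Rips
construction to show that $e(G,H)$ cannot be computed for arbitrary finitely
generated subgroups of hyperbolic groups. For quasi-convex subgroups, she obtained
the following result, of which we give a new proof.

\begin{thm}[\cite{Von}] \label{t_main}
There is an algorithm whose input is a finite presentation of a one-ended
hyperbolic group $G$, together with finitely many words generating a quasi-convex
subgroup $H$, and whose output is $e(G,H)$.
\end{thm}

The guiding example of \cite{Von} is a surface group. There the quotient of
$\mathbb{H}^2$ by $H$ is a compact core with funnels attached, and one counts the
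funnels by looking just outside the core. In general, the difficulty is to know
how far out one has to look.

Vonseel's proof shows that the Schreier graph is hyperbolic, transfers to it a
variant of the condition $(\ddag)$ of M.~Bestvina and G.~Mess \cite{BM}, and
compares its ends with classes of points on a sphere by means of projections and
shadows. A second proof is due to J.~MacManus \cite{Mac}. It extends techniques of
B.~Barrett \cite{Bar} to describe the connectivity of the complement of the limit
set of $H$ in $\partial G$, using $(\ddag)$ and an algorithm of F.~Dahmani and
D.~Groves \cite{DG}. Through $(\ddag)$, both proofs rest on the deep theorem that
$\partial G$ is locally connected.

Our proof uses this theorem too, and the standard algorithms that compute
constants of hyperbolicity and quasi-convexity. It needs neither the hyperbolicity
of the Schreier graph, nor limit sets, convex hulls, projections or shadows, nor
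the algorithm of \cite{DG}. Torsion in $H$ plays no role. There are three steps.
First, by compactness, some sphere of the Cayley graph satisfies a connectivity
condition that can be verified by exhibiting finitely many paths. Next, a single
inequality (Lemma \ref{l_height}) shows that translates of these paths can be used
to push any path away from $H$. So if this sphere has radius $N$ and $H$ is
$\varepsilon$-quasi-convex, all the ends of the Schreier graph are already
separated at radius $N+\varepsilon$. Last, the Mayer--Vietoris sequence shows that
they can be counted in a thin annulus. The integer $N$ is found by a search; we
give no formula for it.

Several ideas are borrowed. Pushing paths outwards goes back to \cite[\S3]{BM}; it
is explained in \cite[\S4]{HR} and is also central to \cite{Von}, where the count
likewise takes place in an annulus. Searching for a finite witness of a
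Bestvina--Mess condition is the method of \cite{Ger} and \cite{DG}. Lemma
\ref{l_annulus} is a relative form of the known connectedness of thick spheres in
one-ended finitely presented groups, for which see \cite{Gou}.

\medskip

Section \ref{s_background} fixes notation and states the results we quote. Section
\ref{s_cayley} introduces the condition on a sphere. Section \ref{s_ends} relates
the ends of the Schreier graph to an annulus, and Section \ref{s_algorithm} gives
the algorithm.

\section{Background}
\label{s_background}

Throughout, $G=\langle \mathcal{S}\mid\mathcal{R}\rangle$ is a one-ended hyperbolic
group with a given finite presentation, and $H$ is a quasi-convex subgroup
generated by a given finite set of words $\mathcal{T}$. The Cayley graph $X$ has an
edge of length one from $g$ to $gs$ for each $g\in G$ and $s\in\mathcal{S}$. We
write $|x|=d(1,x)$. Paths are edge paths, and a set of vertices is identified with
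the subgraph it spans.

\subsection{Hyperbolic groups}

A general reference is \cite[III.H]{BH}. The Gromov product is
$\gp{x}{y}{p}=\frac12(d(p,x)+d(p,y)-d(x,y))$. Fix an integer $\delta\geq1$ such
that, for all points $p,x,y,z$ of $X$,
\begin{equation} \label{e_hyp}
\min\{\gp{x}{z}{p},\gp{z}{y}{p}\}\leq\gp{x}{y}{p}+\delta .
\end{equation}
If $z$ lies on a geodesic $[x,y]$ at distance $\gp{p}{y}{x}$ from $x$, both terms
on the left equal $\frac12(\gp{x}{y}{p}+d(p,z))$. Hence
\begin{equation} \label{e_segment}
d(p,[x,y])\leq\gp{x}{y}{p}+2\delta .
\end{equation}

The space $\overline{X}=X\cup\partial X$ is compact and metrizable, and every
geodesic ray converges to a point of $\partial X$. For $\xi\in\partial X$ and
sequences $(x_i)$, $(y_i)$ in $X$ with $x_i\to\xi$,
\begin{equation} \label{e_conv}
y_i\to\xi \iff \gp{x_i}{y_i}{1}\to\infty .
\end{equation}
Every $w\in[x,y]$ satisfies $\gp{x}{w}{1}\geq\gp{x}{y}{1}$, so \eqref{e_conv} has
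the following consequence.

\begin{lem} \label{l_nbhd}
Every neighbourhood $U$ of $\xi\in\partial X$ in $\overline{X}$ contains an open
neighbourhood of $\xi$ any two vertices of which are joined by a geodesic in $U$.
\qed
\end{lem}

The next theorem combines \cite[\S3]{BM} with the cut point theorem of B.~Bowditch,
G.~Levitt and G.~Swarup \cite{Bow,Lev,Swa}.

\begin{thm} \label{t_lc}
The boundary of a one-ended hyperbolic group is locally connected. \qed
\end{thm}

\subsection{Quasi-convexity}

Fix an integer $\varepsilon\geq0$ such that every geodesic of $X$ with endpoints in
$H$ stays within distance $\varepsilon$ of $H$. In the following statement, the
part concerning $G$ can be found in \cite{Pap,EH}. The part concerning $H$ is due
to I.~Kapovich \cite{Kap}; see also \cite{KMW}.

\begin{thm} \label{t_effective}
There is an algorithm which, given $\mathcal{S}$, $\mathcal{R}$ and $\mathcal{T}$,
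computes such integers $\delta$ and $\varepsilon$, and solves the word problem in
$G$ and the membership problem for $H$. \qed
\end{thm}

\subsection{Relative ends}

The Schreier graph is $Y=H\backslash X$. The \emph{height} of a vertex $x$ of $X$
is $f(x)=d(x,H)$. This function descends to $Y$, where it is the distance to the
base vertex $H$. Let $Y_n$ be the set of vertices of $Y$ of height at least $n$. As
$Y$ is locally finite, each infinite component of $Y_n$ contains at least one
infinite component of $Y_{n+1}$. So the number of infinite components of $Y_n$ is
non-decreasing in $n$, and $e(G,H)$ is its limit.

\section{Paths in the Cayley graph}
\label{s_cayley}

The subgroup $H$ does not appear in this section.

\subsection{Geodesic extension}

We use the following form of an observation of M.~Mihalik (see \cite[\S3]{BM}).

\begin{lem} \label{l_ray}
Every vertex $x$ is the origin of a geodesic ray $c_x$ such that
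$\gp{w}{1}{x}\leq\delta$ for all $w$ on $c_x$.
\end{lem}

\begin{proof}
The graph $X$ is infinite, locally finite and vertex-transitive, so some
bi-infinite geodesic passes through $x$. If $y$ and $z$ lie on opposite halves of
it, then $\gp{y}{z}{x}=0$, and \eqref{e_hyp} gives
$\min\{\gp{y}{1}{x},\gp{z}{1}{x}\}\leq\delta$. So the two halves cannot both fail.
\end{proof}

Fix such a ray for each $x$. By the definition of the Gromov product, every $w$ on
$c_x$ satisfies
\begin{equation} \label{e_ray}
|w|\geq|x|-2\delta \qquad\text{and}\qquad \gp{x}{w}{1}\geq|x|-\delta .
\end{equation}

\subsection{A Bestvina--Mess condition on one sphere}

\begin{defn}
The \emph{cone} of a vertex $u$ is
\[
C(u)=\{w\in G \mid |w|\geq|u|-2\delta \text{ and } \gp{u}{w}{1}>\delta\}.
\]
An integer $N>4\delta$ is \emph{admissible} if any two vertices $u,v$ with
$|u|=N\leq|v|$ and $d(u,v)\leq20\delta+3$ are joined by a path in $C(u)$.
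\end{defn}

Unlike $(\ddag)$, this condition concerns only finitely many pairs of vertices.

\begin{prop} \label{p_admissible}
Every sufficiently large integer is admissible.
\end{prop}

\begin{proof}
Otherwise there are vertices $u_i,v_i$ which are not joined in $C(u_i)$, with
$|v_i|\geq|u_i|\to\infty$ and $d(u_i,v_i)\leq20\delta+3$. After passing to a
subsequence, $u_i$ and $v_i$ converge to the same point $\xi\in\partial X$. By
\eqref{e_conv}, $\xi$ has an open neighbourhood $U$ in $\overline{X}$ such that
$\gp{w}{w'}{1}>\delta$ for all vertices $w,w'\in U$. By Theorem \ref{t_lc}, there
is a connected neighbourhood $K$ of $\xi$ in $\partial X$ with $K\subset U$.

By \eqref{e_conv} and \eqref{e_ray}, any closed neighbourhood of $\xi$ in
$\overline{X}$ contains the rays $c_{u_i}$ and $c_{v_i}$, and hence their
endpoints, once $i$ is large. So we can fix $i$ such that both rays lie in $U$ and
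end in $K$. By \eqref{e_ray} and the choice of $U$, both rays lie in $C(u_i)$.

Removing from $U$ the closed ball of radius $|u_i|$ about $1$ leaves an open
neighbourhood of $K$ whose vertices all belong to $C(u_i)$. By Lemma \ref{l_nbhd},
each $\eta\in K$ therefore has an open neighbourhood whose vertices lie in a single
component of $C(u_i)$. This component is a locally constant function of $\eta$, so
it is constant on $K$. It meets both rays, and thus contains $u_i$ and $v_i$. This
is a contradiction.
\end{proof}

\section{Ends of the Schreier graph}
\label{s_ends}

Fix an admissible integer $N$ and set $R=N+\varepsilon$. Note that
$R>\varepsilon+4\delta$.

\subsection{Distance to the subgroup}

Far from $H$, moving away from one element of $H$ means moving away from all of
them. This is the only geometric use of quasi-convexity.

\begin{lem} \label{l_height}
Let $p,w$ be vertices of $X$ with $f(p)>\varepsilon+4\delta$. If
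$\gp{w}{h}{p}\leq\delta$ for some $h\in H$, then
\[
f(w)\geq f(p)+d(p,w)-4\delta .
\]
\end{lem}

\begin{proof}
Let $h'\in H$. Quasi-convexity gives $d(p,[h',h])\geq f(p)-\varepsilon>4\delta$, so
$\gp{h'}{h}{p}>2\delta$ by \eqref{e_segment}. But
$\min\{\gp{w}{h'}{p},\gp{h'}{h}{p}\}\leq2\delta$ by \eqref{e_hyp}. Hence
$\gp{w}{h'}{p}\leq2\delta$, that is, $d(w,h')\geq d(p,h')+d(p,w)-4\delta$. Now take
the minimum over $h'$.
\end{proof}

With $h=1$, this applies to the rays of Lemma \ref{l_ray}:
\begin{equation} \label{e_climb}
f(c_x(t))\geq f(x)+t-4\delta
\qquad\text{whenever } f(x)\geq R \text{ and } t\in\mathbb{N}.
\end{equation}
It also applies to translates of cones.

\begin{lem} \label{l_detour}
Let $n\geq R$. Two vertices $x,y$ of $X$ of height at least $n+6\delta$ with
$d(x,y)\leq20\delta+3$ are joined by a path whose vertices have height at least
$n$.
\end{lem}

\begin{proof}
We may assume $f(x)\leq f(y)$. Let $h\in H$ be nearest to $x$, and let $p$ be the
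vertex of a geodesic $[x,h]$ at distance $N$ from $x$. Then
\[
f(p)=f(x)-N>\varepsilon+4\delta \qquad\text{and}\qquad d(p,y)\geq f(y)-f(p)\geq N .
\]
As $N$ is admissible, $p^{-1}x$ and $p^{-1}y$ are joined in $C(p^{-1}x)$.
Translating by $p$ gives a path from $x$ to $y$ each vertex $w$ of which satisfies
$d(p,w)\geq N-2\delta$ and $\gp{x}{w}{p}>\delta$. Since $\gp{x}{h}{p}=0$,
inequality \eqref{e_hyp} forces $\gp{w}{h}{p}\leq\delta$. By Lemma \ref{l_height},
$f(w)\geq f(p)+N-6\delta=f(x)-6\delta\geq n$.
\end{proof}

\subsection{From ends to components}

\begin{prop} \label{p_stable}
The number of infinite components of $Y_R$ is $e(G,H)$.
\end{prop}

\begin{proof}
Let $n\geq R$, and let $D,D'$ be infinite components of $Y_{n+1}$ lying in the same
component of $Y_n$. It suffices to show that $D=D'$.

Choose a vertex in each of $D$ and $D'$ of height at least $n+1+4\delta$. Join them
by a path in $Y_n$, and lift it to a path $x_0,\dots,x_m$ in $X$. Set
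$y_j=c_{x_j}(10\delta+1)$. Then $d(y_j,y_{j+1})\leq20\delta+3$, and
$f(y_j)\geq n+1+6\delta$ by \eqref{e_climb}. So Lemma \ref{l_detour} joins $y_j$ to
$y_{j+1}$ at height at least $n+1$. By \eqref{e_climb} again, the rays $c_{x_0}$
and $c_{x_m}$ join $x_0$ to $y_0$ and $x_m$ to $y_m$ at height at least $n+1$. The
resulting path from $x_0$ to $x_m$ projects to a path in $Y_{n+1}$ from $D$ to
$D'$.
\end{proof}

\subsection{From components to an annulus}

Let $\ell$ be the largest of $4\delta$ and the lengths of the words in
$\mathcal{R}\cup\mathcal{T}$. In $Y$, consider the ball $B=\{f\leq R+\ell\}$ and
the annulus $A=B\cap Y_R$. The next lemma does not use hyperbolicity.

\begin{lem} \label{l_annulus}
Every component of $Y_R$ contains exactly one component of $A$.
\end{lem}

\begin{proof}
The graph $Y$ is the $1$-skeleton of the covering $Z$ of the presentation complex
of $G$ with $\pi_1(Z)=H$. Add to each of $A$, $B$ and $Y_R$ the $2$-cells of $Z$
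all of whose vertices it contains. This does not change their sets of components,
and still $A=B\cap Y_R$. Two vertices of a cell are at distance at most $\ell$, so
now $Z=B\cup Y_R$.

The complex $B$ contains the loops at the base vertex labelled by the words of
$\mathcal{T}$, and these generate $\pi_1(Z)$. So $\Ho_1(B)\to\Ho_1(Z)$ is onto, and
the Mayer--Vietoris sequence gives an exact sequence
\[
0\to\Ho_0(A)\to\Ho_0(B)\oplus\Ho_0(Y_R)\to\Ho_0(Z)\to0 .
\]
As $B$ and $Z$ are connected, $\Ho_0(B)\to\Ho_0(Z)$ is an isomorphism. Hence so is
the map $\Ho_0(A)\to\Ho_0(Y_R)$ induced by inclusion.
\end{proof}

\begin{thm} \label{t_count}
The number $e(G,H)$ is the number of components of $A$ which contain a vertex of
height $R+\ell$. In particular, it is finite.
\end{thm}

\begin{proof}
An infinite component of $Y_R$ meets $A$ and has unbounded height, so it contains a
vertex of height $R+\ell$. Conversely, let $x\in X$ be a lift of a vertex of that
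height. By \eqref{e_climb} and $\ell\geq4\delta$, the ray $c_x$ projects to a path
in $Y_R$ of unbounded height. So the infinite components of $Y_R$ are exactly those
containing a vertex of height $R+\ell$. The theorem now follows from Proposition
\ref{p_stable} and Lemma \ref{l_annulus}.
\end{proof}

\section{The algorithm}
\label{s_algorithm}

\begin{proof}[Proof of Theorem \ref{t_main}]
By Theorem \ref{t_effective}, we can compute $\delta$, $\varepsilon$ and distances
in $X$. We can also construct any ball of $Y$ about the base vertex, since two
words $a$ and $b$ lead to the same vertex exactly when $ab^{-1}\in H$. Proceed as
follows.

\medskip

\textit{Enumerate the pairs of positive integers $(N,L)$ with $N>4\delta$. For each
one, test whether all vertices $u,v$ with $|u|=N\leq|v|$ and $d(u,v)\leq20\delta+3$
are joined in $C(u)$ by a path of length at most $L$. At the first success, set
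$R=N+\varepsilon$ and construct the ball of radius $R+\ell$ in $Y$. Delete its
vertices of height less than $R$. Return the number of components of the remaining
graph which contain a vertex of height $R+\ell$.}

\medskip

Each test is a finite computation, and some test succeeds by Proposition
\ref{p_admissible}. The integer $N$ so found is admissible, so the output is
$e(G,H)$ by Theorem \ref{t_count}.
\end{proof}

\end{document}
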